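\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{rmk}{\textbf{Remark}}
\newtheorem{lma}{\textbf{Lemma}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{prop}{\textbf{Proposition}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\BS}[1]{\mathcal{B}_{#1}}
\newcommand{\Bt}{\tilde{\bm{B}}}
\newcommand{\pD}{\tilde{\varphi}_{D}}
\newcommand{\pG}{\tilde{\varphi}_{G}}
\newcommand{\OPT}{\mathrm{NSC}^{*}_{\mathcal{P}1}}

\begin{document}

\title{A Short Optimality Proof for Lyapunov Control of Cellular Networks with Hybrid Energy Supplies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular network that draws on both energy harvesting (EH) and the electric grid must decide when to spend its stored energy without knowing the future. Mao, Zhang and Letaief designed the \emph{Lyapunov optimization-based base station assignment and power control} (LBAPC) algorithm for this task and proved it asymptotically optimal. Their proof passes through two auxiliary stochastic control problems and an existence theorem for stationary randomized policies. In this paper, we will prove the same theorem without any of these. The key step is deterministic: a feasible schedule of finite length can be edited in hindsight, at a small cost, so that it obeys the power restrictions of the algorithm and stores exactly as much energy as it spends. The battery terms then cancel, and a telescoping sum completes the argument. The proof is self-contained. It also gives somewhat better constants, a bound for every finite horizon, and a guarantee against non-causal policies.
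\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, hybrid energy supply, Lyapunov optimization, weak duality, asymptotic optimality.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{R}{enewable} energy can lower the electricity bill and the carbon footprint of a cellular network, but its supply is random. In a hybrid energy supply (HES) network, the base stations (BSs) therefore combine energy harvesting (EH) with a connection to the grid. Operating such a network is a stochastic control problem in which the batteries tie all time slots together, since energy spent now is unavailable later.

Mao, Zhang and Letaief \cite{Mao15} showed that a myopic rule is nevertheless almost optimal. Their LBAPC algorithm solves one deterministic problem per slot, and their main theorem \cite[Theorem~1]{Mao15} bounds its long-term network service cost (NSC) by
\begin{equation}
\mathrm{NSC}_{\mathrm{LBAPC}}\leq \OPT+\nu\left(\epsilon_{H_{1}},\epsilon_{H_{2}}\right)+\frac{C}{V}.
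\label{original}
\end{equation}
Here $\OPT$ is the optimal cost, $V$, $\epsilon_{H_{1}}$ and $\epsilon_{H_{2}}$ are control parameters, $C$ is a constant, and $\nu$ vanishes as $\epsilon_{H_{1}},\epsilon_{H_{2}}\rightarrow0$. The purpose of this paper is to give a direct proof of (\ref{original}), together with the feasibility of the algorithm.

\subsection{Related Works and Motivations}
The LBAPC algorithm belongs to the drift-plus-penalty family \cite{Neely10}, which Huang and Neely adapted to EH networks by perturbing the battery levels \cite{Huang13}. Such algorithms are usually analyzed by comparison with a stationary randomized policy. In \cite{Mao15}, three steps are needed to reach that policy. The original problem is first tightened by forbidding small battery outputs. The tightened problem is then relaxed to one with time-average equality constraints. Finally, \cite[Theorem~4.5]{Neely10} supplies a stationary policy that is approximately optimal and approximately feasible for the relaxation, and bounds on the battery levels are used to remove the approximation error. The same chain was later used for mobile-edge computing \cite{Mao16}. The streamlined general analysis in \cite{Neely14} also rests on stationary policies, through the closure of the set of mean vectors that they achieve.

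A second line of work uses duality. In \cite{Huang10,Huang13}, the optimal value of the per-time slot problem is read as a dual function, which is related to the optimal performance through a static program over mixtures of actions. The work closest to ours is that of Balseiro, Lu and Mirrokni on online allocation \cite{Balseiro23}. They bound the hindsight optimum by weak duality on each sample path, and then use the independence of the current multiplier and the current request. We adopt this outline. Their setting, however, has non-negative multipliers, resources that are never replenished, and one action set for both the algorithm and the benchmark. None of these holds for the LBAPC algorithm. The differences are what the two auxiliary problems in \cite{Mao15} account for, so merely substituting weak duality for the stationary policy would leave both problems in place.

\subsection{Contributions}
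We will remove the auxiliary problems as well as the stationary policy. The contributions are as follows:
\begin{itemize}
\item One deterministic inequality about finite schedules (Lemma~\ref{balance}) replaces Proposition~1, Lemma~4 and Lemma~5 of \cite{Mao15}, including the existence theorem behind the last of these. Its proof rescales the harvested energy in hindsight so that the multiplier term is exactly zero, whatever its sign or size.
\item The cost bound is proved without any bound on the battery levels. Feasibility is proved by one exchange at one BS, with no distinction between single-user and multi-user networks.
\item The result contains (\ref{original}) for all parameters allowed in \cite{Mao15}. With no extra work, it permits smaller perturbation parameters, sharpens $\nu$ and $C$, and covers finite horizons and non-causal benchmarks.
\end{itemize}
The other ingredients are not ours. The treatment of small battery outputs is from \cite[Appendix~A]{Mao15}, the exchange argument follows the idea in \cite{Huang13}, and the quadratic drift is standard \cite{Neely10}. Bounding a policy through its total energy budget is also a familiar device, see, e.g., \cite{Shaviv15,Yu18}. Everything we use is proved below.

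Sections II and III describe the model and the optimization problem, and Section IV recalls the algorithm. The analysis is given in Section V and the Appendix, and Section VI concludes. Since the algorithm is unchanged, we refer to \cite{Mao15} for simulations.

\section{System Model}
We use the model of \cite{Mao15}, with the notation collected in Table~\ref{notation}. Two BSs serve the mobile users (MUs) in $\mathcal{K}=\{1,\cdots,K\}$ over time slots $t=0,1,\cdots$ of length $\tau$. The EH-BS $\BS{1}$ has only a battery, while the HES-BS $\BS{2}$ has a battery and a grid connection. Throughout, $j\in\{1,2\}$ and $k\in\mathcal{K}$.

The \emph{state} $\omega^{t}$ of slot $t$ consists of the harvestable energies $\mathcal{E}_{j}^{t}\in[0,E_{H_{j}}^{\max}]$ and the channel gains $h_{\BS{j},k}^{t}\geq0$. The states are independent and identically distributed (i.i.d.) over time, and each $h_{\BS{1},k}^{t}$ has cumulative distribution function $F_{\BS{1}}$. Independence among the MUs, which is assumed in \cite{Mao15}, will not be needed.

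\begin{table}[t]
\centering
\caption{Summary of Key Notations}
\label{notation}
\begin{tabular}{ll}
\hline
\textbf{Notation} & \textbf{Description}\\
\hline
$\omega^{t}$ & Harvestable energies and channel gains in slot $t$\\
$\mathcal{A}(\omega)$ & Actions allowed in state $\omega$\\
$\mathcal{A}_{\epsilon}(\omega)$ & Allowed actions without small battery outputs\\
$c(a)$ & Network service cost of action $a$\\
$e_{j}$, $u_{j}(a)$ & Energy put into, and taken from, battery $j$\\
$\bm{d}(a)$ & Net change of the two battery levels\\
$\bm{B}^{t}$, $\Bt^{t}$ & Battery levels and virtual energy queues\\
$G(\bm{q},\omega)$ & Optimal value of the per-time slot problem\\
\hline
\end{tabular}
\end{table}

In every slot, each MU has one packet of $R$ bits. An \emph{action} $a$ has three parts. The indicators $I_{\BS{1},k},I_{\BS{2},k},I_{D,k}\in\{0,1\}$ say whether the packet of MU $k$ is sent by $\BS{1}$, sent by $\BS{2}$, or dropped. The powers $p_{H_{1},k},p_{H_{2},k},p_{G,k}\geq0$ are drawn from the two batteries and the grid, giving the transmit powers $p_{\BS{1},k}=p_{H_{1},k}$ and $p_{\BS{2},k}=p_{H_{2},k}+p_{G,k}$. The amounts $e_{1},e_{2}$ are stored in the batteries. In state $\omega$, the set $\mathcal{A}(\omega)$ of allowed actions is defined by
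\begin{gather}
0\leq e_{j}\leq\mathcal{E}_{j},\label{harvest}\\
I_{\BS{1},k}+I_{\BS{2},k}+I_{D,k}=1,\quad \sum_{k\in\mathcal{K}}I_{\BS{j},k}\leq N_{\BS{j}},\label{assign}\\
p_{\BS{j},k}\leq I_{\BS{j},k}\,p_{\BS{j}}^{\max},\quad \sum_{k\in\mathcal{K}}p_{\BS{j},k}\leq p_{\BS{j}}^{\max},\label{power}\\
h_{\BS{j},k}\,p_{\BS{j},k}\geq\gamma I_{\BS{j},k}.\label{qos}
\end{gather}
Here $N_{\BS{j}}$ is the number of channels of $\BS{j}$, $p_{\BS{j}}^{\max}$ is its peak power, and $\gamma\triangleq(2^{R/(w\tau)}-1)\sigma>0$, where $w$ is the channel bandwidth and $\sigma$ is the noise power. Thus (\ref{qos}) is the rate requirement $w\tau\log_{2}(1+hp/\sigma)\geq R$ for each transmitted packet.

Action $a$ takes the energy $u_{j}(a)\triangleq\tau\sum_{k}p_{H_{j},k}\leq p_{\BS{j}}^{\max}\tau$ from battery $j$, and changes its level by $d_{j}(a)\triangleq e_{j}-u_{j}(a)$. With bold symbols denoting vectors indexed by $j$, the battery levels obey
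\begin{equation}
\bm{B}^{0}=\bm{0},\qquad \bm{B}^{t+1}=\bm{B}^{t}+\bm{d}(a^{t}),
\label{dynamics}
\end{equation}
and the energy causality constraint reads
\begin{equation}
u_{j}(a^{t})\leq B_{j}^{t}.
\label{causality}
\end{equation}

\section{Problem Formulation}
This section will define the benchmark in (\ref{original}) and record two elementary properties of the model.

\subsection{The Network Service Cost Minimization Problem}
Let $\pG>0$ and $\pD>0$ be the weighted costs of one Joule of grid energy and of one dropped packet. The cost of an action is
\begin{equation}
c(a)\triangleq\sum_{k\in\mathcal{K}}\left(\pG\,p_{G,k}\tau+\pD I_{D,k}\right).
\end{equation}
A policy chooses $a^{t}$, possibly at random, from the states observed so far. The problem is
\begin{align}
\mathcal{P}1:\ \ &\inf\ \liminf_{n\rightarrow\infty}\frac{1}{n}\sum_{t=0}^{n-1}\E\left[c(a^{t})\right]\nonumber\\
&\ \mathrm{s.t.}\ \ a^{t}\in\mathcal{A}(\omega^{t}),\ (\ref{dynamics}),\ (\ref{causality}),\quad t\geq0,\nonumber
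\end{align}
and its value is $\OPT$. We define $\mathrm{NSC}_{\mathrm{LBAPC}}$ by the same average with $\limsup$ in place of $\liminf$. This is the strongest reading of (\ref{original}), and it presumes the existence of neither a limit nor an optimal policy.

\subsection{Problem Analysis}
First, (\ref{dynamics}) and (\ref{causality}) imply $\sum_{t<n}d_{j}(a^{t})=B_{j}^{n}\geq0$. By (\ref{harvest}), every feasible policy therefore satisfies the \emph{energy budget}
\begin{equation}
\sum_{t=0}^{n-1}u_{j}(a^{t})\leq\sum_{t=0}^{n-1}\mathcal{E}_{j}^{t},\quad j=1,2,
\label{budget}
\end{equation}
for every $n\geq1$. We will use no other information about the batteries of a competing policy.

Second, in any action we may \emph{switch off} $\BS{j}$, that is, drop the packets assigned to it and set all its powers to zero. This preserves (\ref{harvest})--(\ref{qos}), makes $u_{j}=0$, and affects neither the other BS nor $e_{1},e_{2}$. The cost rises by at most $\pD$ for each MU that $\BS{j}$ was serving.

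\section{Online BS Assignment and Power Control: The LBAPC Algorithm}
We now recall the algorithm of \cite{Mao15}. Fix $V>0$ and $0<\epsilon_{H_{j}}\leq p_{\BS{j}}^{\max}$. The algorithm avoids small non-zero battery outputs by choosing its actions from
\begin{equation}
\mathcal{A}_{\epsilon}(\omega)\triangleq\left\{a\in\mathcal{A}(\omega)\,\middle|\,u_{j}(a)\notin(0,\epsilon_{H_{j}}\tau),\ j=1,2\right\}.\nonumber
\end{equation}

\begin{defi}
The \emph{virtual energy queues} are $\Bt^{t}\triangleq\bm{B}^{t}-\bm{\theta}$, where the \emph{perturbation parameters} are any constants with
\begin{equation}
\theta_{j}\geq p_{\BS{j}}^{\max}\tau+\frac{VK\pD}{\epsilon_{H_{j}}\tau}.
\label{theta}
\end{equation}
\end{defi}

When $K\neq1$, \cite[Definition~1]{Mao15} adds $E_{H_{3-j}}^{\max}p_{\BS{3-j}}^{\max}/\epsilon_{H_{j}}$ to the right-hand side of (\ref{theta}). Every choice of $\bm{\theta}$ allowed there is thus allowed here.

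\begin{defi}
For $\bm{q}\in\mathbb{R}^{2}$ and a state $\omega$, the \emph{per-time slot problem} is
\begin{equation}
G(\bm{q},\omega)\triangleq\min_{a\in\mathcal{A}_{\epsilon}(\omega)}\left\{Vc(a)+\bm{q}\cdot\bm{d}(a)\right\}.
\label{slot}
\end{equation}
\end{defi}

Algorithm~\ref{alg} solves this problem with $\bm{q}=\Bt^{t}$ in each slot.\footnote{The set $\mathcal{A}_{\epsilon}(\omega)$ contains the action that drops all packets and stores nothing. The pairs $(\omega,a)$ with $a\in\mathcal{A}_{\epsilon}(\omega)$ form a closed set, and the actions are uniformly bounded. Hence the minimum is attained, and $G$ is lower semicontinuous and so measurable. Ties may be broken by any measurable rule that does not use future states. Every expectation below is of a bounded random variable.} An exact solver is given in \cite[Section~IV-C]{Mao15}, but the analysis does not depend on how the minimizer is found.

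\begin{algorithm}[h]
\caption{The LBAPC Algorithm \cite{Mao15}}
\label{alg}
\begin{algorithmic}[1]
\STATE Start from $\Bt^{0}=-\bm{\theta}$.
\FOR{$t=0,1,\cdots$}
\STATE Observe $\omega^{t}$ and take an action $a^{t*}\in\mathcal{A}_{\epsilon}(\omega^{t})$ that attains $G(\Bt^{t},\omega^{t})$.
\STATE Let $\Bt^{t+1}=\Bt^{t}+\bm{d}(a^{t*})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Performance Analysis}
We will first check feasibility. We will then bound $G$ from below by the cost of the algorithm and from above by the cost of any competitor. These three statements hold on every sample path, and probability enters only when the two bounds are combined.

The algorithm never tests (\ref{causality}), yet it satisfies this constraint automatically.

\begin{prop}
The LBAPC algorithm satisfies (\ref{causality}) and keeps $0\leq B_{j}^{t}\leq\theta_{j}+E_{H_{j}}^{\max}$ for all $t$ and $j$. In particular, it is feasible for $\mathcal{P}1$.
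\label{feasible}
\end{prop}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The lower bound on $G$ is the usual drift computation. Let
\begin{equation}
C_{0}\triangleq\frac{1}{2}\sum_{j=1}^{2}\left(\max\left\{E_{H_{j}}^{\max},\,p_{\BS{j}}^{\max}\tau\right\}\right)^{2}.
\end{equation}

\begin{lma}
For every $T\geq1$, the LBAPC algorithm satisfies
\begin{equation}
V\sum_{t=0}^{T-1}c(a^{t*})\leq\sum_{t=0}^{T-1}G(\Bt^{t},\omega^{t})+TC_{0}+\frac{\|\bm{\theta}\|^{2}}{2}.
\label{drifteq}
\end{equation}
\label{drift}
\end{lma}
\begin{IEEEproof}
Write $\bm{d}=\bm{d}(a^{t*})$. Since $-p_{\BS{j}}^{\max}\tau\leq d_{j}\leq E_{H_{j}}^{\max}$,
\begin{align}
\tfrac{1}{2}\|\Bt^{t+1}\|^{2}-\tfrac{1}{2}\|\Bt^{t}\|^{2}&=\Bt^{t}\cdot\bm{d}+\tfrac{1}{2}\|\bm{d}\|^{2}\nonumber\\
&\leq G(\Bt^{t},\omega^{t})-Vc(a^{t*})+C_{0}.\nonumber
\end{align}
The left-hand sides sum to at least $-\frac{1}{2}\|\bm{\theta}\|^{2}$.
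\end{IEEEproof}

The upper bound is the key step. Put $\eta\triangleq\gamma/\epsilon_{H_{1}}$ and
\begin{equation}
\delta(\omega)\triangleq\pD\sum_{k\in\mathcal{K}}\bm{1}\{h_{\BS{1},k}>\eta\}+\pG\,\epsilon_{H_{2}}\tau.
\end{equation}

\begin{lma}
Let $\omega^{0},\cdots,\omega^{n-1}$ be any states, and let the actions $a^{t}\in\mathcal{A}(\omega^{t})$ satisfy the energy budget (\ref{budget}). Then, for every $\bm{q}\in\mathbb{R}^{2}$,
\begin{equation}
\sum_{t=0}^{n-1}G(\bm{q},\omega^{t})\leq V\sum_{t=0}^{n-1}\left(c(a^{t})+\delta(\omega^{t})\right).
\label{balanceeq}
\end{equation}
\label{balance}
\end{lma}
\begin{IEEEproof}
We edit the schedule in three steps.
\begin{enumerate}
\item In each slot with $0<u_{1}<\epsilon_{H_{1}}\tau$, switch off $\BS{1}$. Every MU that it served had $p_{\BS{1},k}<\epsilon_{H_{1}}$, and hence $h_{\BS{1},k}>\eta$ by (\ref{qos}). The added cost is at most the first term of $\delta$.
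\item In each slot with $0<u_{2}<\epsilon_{H_{2}}\tau$, draw this energy from the grid instead. The transmit powers are unchanged, and the added cost is at most the second term of $\delta$.
\item Neither step increases any $u_{j}$. By (\ref{budget}), the total energy now taken from battery $j$ equals $\alpha_{j}\sum_{t<n}\mathcal{E}_{j}^{t}$ for some $\alpha_{j}\in[0,1]$. Set $e_{j}^{t}=\alpha_{j}\mathcal{E}_{j}^{t}$ in every slot. This respects (\ref{harvest}) and costs nothing.
\end{enumerate}
The edited actions $\hat{a}^{t}$ belong to $\mathcal{A}_{\epsilon}(\omega^{t})$ and satisfy
\begin{equation}
c(\hat{a}^{t})\leq c(a^{t})+\delta(\omega^{t}),\qquad\sum_{t=0}^{n-1}\bm{d}(\hat{a}^{t})=\bm{0}.\nonumber
\end{equation}
Summing $G(\bm{q},\omega^{t})\leq Vc(\hat{a}^{t})+\bm{q}\cdot\bm{d}(\hat{a}^{t})$ over $t$ gives (\ref{balanceeq}).
\end{IEEEproof}

The edited schedule depends on the future and may violate (\ref{causality}). Neither fact matters, because it only supplies trial points for the minimum in (\ref{slot}) and does not appear in (\ref{balanceeq}).

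By linearity of expectation, the mean of $\delta(\omega^{t})$ is
\begin{equation}
\nu_{0}\triangleq\left(1-F_{\BS{1}}(\eta)\right)K\pD+\pG\,\epsilon_{H_{2}}\tau.
\end{equation}
We can now state the main result.

\begin{thm}
For every $T\geq1$, the LBAPC algorithm satisfies
\begin{equation}
\frac{1}{T}\sum_{t=0}^{T-1}\E\left[c(a^{t*})\right]\leq\OPT+\nu_{0}+\frac{C_{0}}{V}+\frac{\|\bm{\theta}\|^{2}}{2VT}.
\label{main}
\end{equation}
Consequently, (\ref{original}) holds with the constants of \cite{Mao15}, namely,
\begin{align}
\nu\left(\epsilon_{H_{1}},\epsilon_{H_{2}}\right)&=\left(1-F_{\BS{1}}^{K}(\eta)\right)K\pD+\pG\,\epsilon_{H_{2}}\tau,\nonumber\\
C&=\frac{1}{2}\sum_{j=1}^{2}\left[\big(E_{H_{j}}^{\max}\big)^{2}+\big(p_{\BS{j}}^{\max}\tau\big)^{2}\right].\nonumber
\end{align}
\label{mainthm}
\end{thm}
\begin{IEEEproof}
See Appendix B.
\end{IEEEproof}

\begin{rmk}
As $\epsilon_{H_{1}},\epsilon_{H_{2}}\rightarrow0$, we have $\eta\rightarrow\infty$ and $\nu_{0}\rightarrow0$. Letting also $V\rightarrow\infty$ gives asymptotic optimality. These limits increase $\bm{\theta}$, and with it both the battery size in Proposition~\ref{feasible} and the transient term in (\ref{main}).
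\end{rmk}

\begin{rmk}
Inequality (\ref{dualbound}) in Appendix B holds for any random schedule of allowed actions that satisfies (\ref{budget}), even one chosen with knowledge of all $n$ states. Hence $\OPT$ in (\ref{main}) can be replaced by the expected average cost of any such schedule. Taking $n=T$ compares the algorithm with non-causal policies over the same horizon.
\end{rmk}

\begin{rmk}
The proof of \cite[Lemma~4]{Mao15} infers $\E[B_{j}^{n}]/n\rightarrow0$ for a competing policy from the finiteness of its battery levels. Finiteness in each slot is not enough, as the policy that stores all energy and drops all packets shows. Step 3 in the proof of Lemma~\ref{balance} makes this limit unnecessary, since surplus energy is never stored.
\end{rmk}

\section{Conclusions}
We gave a self-contained proof that the LBAPC algorithm of \cite{Mao15} is feasible and asymptotically optimal. The per-time slot value was compared directly with an arbitrary feasible schedule, whose energy was balanced in hindsight. No auxiliary control problem or stationary randomized policy was required. The balancing step relies only on the freedom to discard harvestable energy at no cost, so it may also shorten the analysis of other EH systems, such as the one in \cite{Mao16}.

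\appendices
\section{Proof of Proposition \ref{feasible}}
Suppose that $B_{j}^{t}<p_{\BS{j}}^{\max}\tau$ and $u_{j}(a^{t*})>0$. Then $u_{j}(a^{t*})\geq\epsilon_{H_{j}}\tau$, and (\ref{theta}) gives $\tilde{B}_{j}^{t}<-VK\pD/(\epsilon_{H_{j}}\tau)$. Switching off $\BS{j}$ yields another action in $\mathcal{A}_{\epsilon}(\omega^{t})$ and changes the objective in (\ref{slot}) by at most
\begin{equation}
VK\pD+\tilde{B}_{j}^{t}\,u_{j}(a^{t*})<0,\nonumber
\end{equation}
which contradicts the choice of $a^{t*}$. Hence, in every slot, either $u_{j}(a^{t*})=0$ or $u_{j}(a^{t*})\leq p_{\BS{j}}^{\max}\tau\leq B_{j}^{t}$. Induction from $B_{j}^{0}=0$ gives $B_{j}^{t}\geq0$ and (\ref{causality}).

If $B_{j}^{t}>\theta_{j}$, then $e_{j}$ has a positive coefficient in (\ref{slot}), so the minimizer has $e_{j}=0$ and $B_{j}^{t+1}\leq B_{j}^{t}$. Otherwise, $B_{j}^{t+1}\leq\theta_{j}+E_{H_{j}}^{\max}$. The upper bound follows by induction. \hfill\IEEEQED

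\section{Proof of Theorem \ref{mainthm}}
For a deterministic $\bm{q}\in\mathbb{R}^{2}$, let $g(\bm{q})\triangleq\E[G(\bm{q},\omega^{t})]$, which does not depend on $t$. The actions $a^{t}$ of any feasible policy for $\mathcal{P}1$ satisfy (\ref{budget}). Taking expectations in (\ref{balanceeq}) and dividing by $n$ therefore gives
\begin{equation}
g(\bm{q})\leq V\left(\frac{1}{n}\sum_{t=0}^{n-1}\E\left[c(a^{t})\right]+\nu_{0}\right).
\label{dualbound}
\end{equation}
The $\liminf$ over $n$, followed by the infimum over policies, yields $g(\bm{q})\leq V(\OPT+\nu_{0})$ for all $\bm{q}$.

Under the LBAPC algorithm, $\Bt^{t}$ is determined before slot $t$, and so it is independent of $\omega^{t}$. Thus
\begin{equation}
\E\big[G(\Bt^{t},\omega^{t})\big]=\E\big[g(\Bt^{t})\big]\leq V\left(\OPT+\nu_{0}\right).\nonumber
\end{equation}
Taking expectations in (\ref{drifteq}) and dividing by $VT$ proves (\ref{main}). Finally, $C_{0}\leq C$, and $\nu_{0}\leq\nu$ because $F_{\BS{1}}^{K}(\eta)\leq F_{\BS{1}}(\eta)$. Letting $T\rightarrow\infty$ in (\ref{main}) gives (\ref{original}). \hfill\IEEEQED

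\end{document}
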